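\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\round}[1]{\lfloor#1\rfloor}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfa}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasistatic dynamics in the logistic family}
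\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We move the parameter of the logistic map infinitesimally slowly along a curve, through periodic windows and chaotic parameters alike. The physical measure is then badly discontinuous along the curve, and there is no uniform loss of memory. We prove that the quasistatic ergodic theorem holds nevertheless: for almost every $C^\infty$ curve, in the sense of prevalence, and Lebesgue almost every initial state, time averages converge to the integral of the physical measures along the curve. Moreover, the fluctuations along a single orbit are locally Brownian, with the variance of the current map. The results extend to Brownian curves, to linear sweeps with a random offset and noise smaller than every power of the speed, and to a class of analytic unimodal families. The proof rests on a parameter exclusion for non-autonomous compositions, which controls all critical orbits of a time window at once.
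\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A system whose parameters change slowly enough is expected to stay close to the equilibrium that belongs to the current parameter. Dobbs and Stenlund~\cite{DS} gave this principle a deterministic setting. In a \emph{quasistatic dynamical system} (QDS) one composes $n$ maps which trace out a fixed curve of maps, and lets $n\to\infty$. For curves of expanding circle maps they proved that the time average of an observable $f$ converges to $\int_0^t\hat\mu_s(f)\,\rd s$, where $\hat\mu_s$ is the physical measure of the map at time $s$. They also showed that the fluctuations converge to a diffusion $\int_0^t\hat\sigma_s(f)\,\rd W_s$, and they proposed the development of a general theory.

Their proof uses two properties: the physical measure depends continuously on the map, and compositions forget their initial distribution at a uniform rate. Both are lost when the curve runs through a region where bifurcations are dense. The basic question for a general theory is whether the quasistatic principle survives there. We answer it for the standard example, the logistic family.

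\subsection{The logistic QDS}
Almost every logistic map has a physical measure~\cite{Ly02}. It sits on an attracting cycle for an open and dense set of parameters~\cite{GS,Ly97}, and it is absolutely continuous for a set of positive measure~\cite{Ja}. The integral $\int_0^t\hat\mu_s(f)\,\rd s$ therefore makes sense for typical curves. However, the physical measure is discontinuous at typical chaotic parameters~\cite{Th,DT}, and each chaotic parameter is approached by periodic windows. At large $n$ the orbit crosses a growing number of windows, and a window of fixed width contracts phase space by a factor exponentially small in $n$. The orbit thus has to find the chaotic equilibrium again and again, without help from the randomness of the initial state.

It does not always succeed. An analytic sweep through a period doubling leaves the orbit on a repelling cycle for a macroscopic time~\cite{Ne,Ba,FS}. No theorem can therefore hold for all smooth curves. We show that the principle holds for almost all of them.

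\subsection{Preceding literature}
After~\cite{DS}, Stenlund~\cite{St} proved an almost sure ergodic theorem for QDSs and applied it to expanding maps and dispersing billiards. Intermittent maps were treated by Lepp\"anen and Stenlund~\cite{LS} and by Lepp\"anen~\cite{Le}. See~\cite{DL} for central limit theorems for sequential systems, and~\cite{DSL,DFF} for fast--slow systems with an expanding fast variable. These works require some form of expansion or memory loss for all the maps involved.

For logistic maps, Korepanov, Kosloff and Melbourne~\cite{KKM} proved averaging when the parameter is frozen along each orbit and confined to a nowhere dense set of chaotic values. Dobbs and Korepanov~\cite{DK} showed that this restriction cannot be dropped for frozen parameters. They also found the time for which the statistics of a Misiurewicz map survive a frozen perturbation. Stochastic stability~\cite{BV,Sh} concerns stationary noise that is spread out on the scale of the whole perturbation. It does not apply here, since the parameter drifts by about $1/n$ per step, while the randomness available in a single step is smaller than every power of $1/n$. To our knowledge, no quasistatic limit theorem was known for a curve crossing a dense set of bifurcations.

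We borrow several ideas. Parameter exclusion goes back to Jakobson~\cite{Ja} and Benedicks and Carleson~\cite{BC}, and we use the distortion and transversality sums of Tsujii~\cite{Ts}. A finite-time non-recurrence condition was combined with small noise by Blumenthal and Yang~\cite{BY}, for strongly expanding circle maps with critical points. Prevalence is taken from~\cite{HSY}; for its use in dynamics through random series, see~\cite{HK}. Limit theorems in which the time is random, rather than the initial state, are studied in~\cite{DoS}. We rely on the description of typical unimodal maps by Avila and Moreira~\cite{AM03,AM05}.

\subsection{How the paper is organized}
Sections~\ref{sec:model} and~\ref{sec:results} give the model and the results, and Section~\ref{sec:outline} sketches the argument. Section~\ref{sec:notation} fixes notation and collects the facts we need about a single map. Sections~\ref{sec:I} and~\ref{sec:II} deal with compositions. The two main theorems are proved in Sections~\ref{sec:mean} and~\ref{sec:fluct}, and their generalizations in Section~\ref{sec:gen}.

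\section{The model}\label{sec:model}

Let $I=[-1,1]$ and let $A\subset\bR$ be an open interval. We consider maps $T_a:I\to I$, $a\in A$, such that:
\begin{enumerate}
\item[(T1)] $T_a(x)$ is real analytic in $(a,x)$, and $\partial_aT_a(x)\ne0$ for $|x|<1$.
\item[(T2)] $T_a$ is even, $T_a(\pm1)=-1$, $T_a'(-1)>1$ and $T_a(0)<1$. Its only critical point is $0$, $T_a''(0)<0$, and its Schwarzian derivative is negative on $I\setminus\{0\}$.
\item[(T3)] Some parameter is \emph{regular}, meaning that $T_a$ has a hyperbolic attracting cycle.
\end{enumerate}
The main example is
\begin{equation}\label{eq:logistic}
T_a(x)=a(1-x^2)-1,\qquad \tfrac12<a<2 .
\end{equation}
This is the logistic map $u\mapsto 2au(1-u)$ in the coordinate $x=2u-1$.

By~\cite{AM03}, almost every $a$ is either regular or \emph{Collet--Eckmann}, meaning that the derivative along the orbit of $T_a(0)$ grows exponentially. In both cases Lebesgue almost every orbit equidistributes for a measure $\mu_a$. For Lipschitz $f:I\to\bR$, the limit
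\[
\sigma_a^2(f)=\lim_{m\to\infty}\frac1m\,\mu_a\biggl[\Bigl(\sum_{k<m}\bigl(f\circ T_a^k-\mu_a(f)\bigr)\Bigr)^2\biggr]
\]
exists, and it vanishes at regular parameters. On the remaining null set of parameters we put $\mu_a=\delta_{-1}$ and $\sigma_a=0$.

A curve $\gamma:[0,1]\to A$ defines the QDS
\begin{equation}\label{eq:qds}
a_{n,k}=\gamma(k/n),\qquad x_{n,0}=x,\qquad x_{n,k}=T_{a_{n,k}}(x_{n,k-1}).
\end{equation}
For convenience we set $a_{n,k}=a_{n,n}$ when $k>n$. We write $\hat\mu_t=\mu_{\gamma(t)}$ and $\hat\sigma_t=\sigma_{\gamma(t)}$.

\section{Results}\label{sec:results}

For $0<r\le\infty$ let $C^r=C^r([0,1],\bR)$, a H\"older space when $r$ is finite and not an integer. A Borel subset of $C^r$ is \emph{shy} if some compactly supported probability measure gives zero mass to all its translates~\cite{HSY}. In finite dimensions the shy sets are the Lebesgue null sets. A property holds for \emph{almost every $C^r$ curve in $A$} if the curves $\gamma:[0,1]\to A$ violating it lie in a shy set.

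\subsection{The mean}
Define
\[
\zeta_n(x,t)=\int_0^tf(x_{n,\round{ns}})\,\rd s .
\]

\begin{thm}\label{thm:mean}
Let $0<r\le\infty$. For almost every $C^r$ curve $\gamma$ in $A$, the parameter $\gamma(t)$ is regular or Collet--Eckmann for almost every $t$, and
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\ \sup_{0\le t\le1}\Bigl|\zeta_n(x,t)-\int_0^t\hat\mu_s(f)\,\rd s\Bigr|=0
\end{equation}
for Lebesgue almost every $x$ and all continuous $f$.
\end{thm}

The dynamics~\eqref{eq:qds} is deterministic, no parameters are removed from the curve, and the limit is taken along all integers $n$. In the terminology of~\cite{St}, $(\hat\mu_t)$ is the physical family of measures of the QDS.

\begin{remark}
The word ``almost'' is needed. In the family~\eqref{eq:logistic}, let an increasing linear curve cross the period-doubling parameter $a=3/2$ at time $t_0$. Orbits then remain near the repelling fixed point throughout an interval $[t_0,t_0+\delta]$, with $\delta>0$ independent of $n$~\cite{Ba,FS}. Hence~\eqref{eq:mean} fails for this curve. Our method does not decide whether~\eqref{eq:mean} holds for a decreasing linear curve without any noise.
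\end{remark}

\subsection{Fluctuations about the mean}
The global diffusion limit of~\cite{DS} is false for an open set of curves.

\begin{example}\label{ex:sync}
In the family~\eqref{eq:logistic}, suppose $|\gamma(t)-1|<\frac1{200}$ for $t\le\frac12$. Let $f$ be Lipschitz and $x\in(-1,1)$. After a bounded number of steps the orbit of $x$ enters $[-\frac1{100},\frac1{100}]$, where $|T_a'|\le\frac1{40}$, and it stays there until step $n/2$. Each later step expands distances by at most $4$. Consequently $n|\zeta_n(x,t)-\zeta_n(0,t)|$ is bounded in $n$ and $t$. Whatever the initial distribution, no fluctuations of order $n^{-1/2}$ remain, even if $\hat\sigma_t(f)>0$ for many $t>\frac12$.
\end{example}

What survives is the differential form $\rd\chi=\hat\sigma_t(f)\,\rd W$ of the diffusion, and it is visible along a single orbit. Fix integers $M_n$ with $M_n\ge(\log n)^6$ and $M_n=n^{o(1)}$. The fluctuation in the window starting at time $t$ is the path
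\[
\chi_{n,t}(s)=M_n^{-1/2}\int_0^{sM_n}\bigl[f(x_{n,\round{nt}+\round u})-\hat\mu_t(f)\bigr]\,\rd u,\qquad s\in[0,1].
\]
Let $\cW_\sigma$ be the law on $C^0([0,1],\bR)$ of $\sigma W$, where $W$ is a standard Brownian motion.

\begin{thm}\label{thm:fluct}
Let $0<r\le\infty$ and let $f$ be Lipschitz. For almost every $C^r$ curve in $A$ and Lebesgue almost every $x$,
\begin{equation}\label{eq:fluct}
\lim_{n\to\infty}\int_0^1w(t)\,\Phi(\chi_{n,t})\,\rd t=\int_0^1w(t)\,\cW_{\hat\sigma_t(f)}(\Phi)\,\rd t
\end{equation}
for all continuous $w:[0,1]\to\bR$ and all bounded continuous $\Phi:C^0([0,1],\bR)\to\bR$.
\end{thm}

Equivalently, if $t$ is drawn uniformly from $[0,1]$, then $(t,\chi_{n,t})$ converges in distribution to $(t,\hat\sigma_t(f)W)$.

\subsection{Generalizations}
The next theorem covers Brownian curves, a possibility raised in~\cite{DS}, and the linear sweep of a laboratory experiment.

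\begin{thm}\label{thm:gen}
Let $\gamma_0:[0,1]\to\bR$ be H\"older continuous, let $x\in(-1,1)$, and let $f$ be Lipschitz.

\noindent(i) Let $\gamma=\gamma_0+B$, where $B$ is a Brownian motion of any positive variance. Then~\eqref{eq:mean} and~\eqref{eq:fluct} hold almost surely on the event that $\gamma$ stays in $A$.

\noindent(ii) Let $\gamma=\gamma_0+\theta$, where $\theta$ is a random number with bounded density such that $\gamma$ stays in $A$. In~\eqref{eq:qds} take instead
\[
a_{n,k}=\gamma(k/n)+\ve_nU_{n,k},\qquad \ve_n\le1/n,\qquad\log(1/\ve_n)=n^{o(1)},
\]
with $U_{n,k}$ uniform on $[-1,1]$ and independent of each other and of $\theta$. Then~\eqref{eq:mean} holds in probability, and so does~\eqref{eq:fluct} for each $w$ and $\Phi$.
\end{thm}

For instance, $\ve_n=n^{-\log n}$ is allowed in~(ii).

\section{Overview of proofs}\label{sec:outline}

We add to an arbitrary curve a random $C^\infty$ function, made of bumps on all dyadic scales. The widest and the narrowest bumps do different jobs.

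A bump of width about $1/n$ changes a single parameter $a_{n,k}$. It spreads $x_{n,k}$ over an interval of length roughly $e^{-C\log^2n}$, whatever happened before. The orbit therefore behaves correctly after time $k$, provided the set of misbehaving points has much smaller measure than this. That requires control of the dynamics for more than $\log^2n$ steps. Comparison with a fixed map lasts only $O(\log n)$ steps, so a non-autonomous argument is needed.

A composition of $N$ maps has $N$ critical orbits. A wide bump translates all $N$ parameters together. Proposition~\ref{prop:excl} shows that, near Collet--Eckmann parameters, most translations keep \emph{every} critical orbit at a distance $\Delta$ from the critical point, where $\Delta$ is a small negative power of $n$. No induction over scales is necessary, because all remaining returns are shallow enough to be governed by the fixed map.

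For such a composition, Lebesgue measure on any interval of monotonicity is pushed forward to a density with only mild singularities. The fixed map brings this density to equilibrium within the comparison time. This gives memory loss conditionally on every interval of monotonicity (Proposition~\ref{prop:memory}). Martingale inequalities then make the misbehaving set small enough. Nothing has to be known about the orbit during the excluded times, since it is restarted by the next narrow bump.

\section{Notation and definitions}\label{sec:notation}

Fix a Lipschitz observable $f$ and a compact interval $A_0\subset A$. For every small $\ve_0>0$, the interval $X=[-1+\ve_0,1-\ve_0]$ is mapped into itself by all $T_a$, $a\in A_0$; fix such an $X$. Choose $\Lambda\ge4$ which bounds the first and second partial derivatives of $T_a(x)$ on $A_0\times I$, and such that
\[
|T_a'(x)|\ge|x|/\Lambda\ \text{ on }A_0\times I,\qquad|\partial_aT_a(x)|\ge1/\Lambda\ \text{ on }A_0\times X .
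\]
For a sequence $\bfa=(a_1,\dots,a_N)$ in $A_0$ we write
\[
F_{j,k}=T_{a_k}\circ\dots\circ T_{a_{j+1}},\qquad c_{j,k}=F_{j,k}(0),\qquad x_k=F_{0,k}(x).
\]
A \emph{branch} of a composition is a component of the complement of its critical points in $(-1,1)$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Typical parameters}
Given $a$ and an integer $p\ge1$, put
\[
T=T_a,\quad\mu=\mu_a,\quad c_m=T^m(0),\quad\bar u=\frac1p\sum_{i<p}u\circ T^i,\quad g=\bar f-\mu(f).
\]
The average over $p$ steps accounts for maps that permute a cycle of intervals.

\begin{prop}\label{prop:static}
For almost every non-regular $a$ there is $p_0$ with the following property. For each multiple $p$ of $p_0$ there is $K\ge1$ such that, with $\lambda=1/K$, for all $m\ge1$:
\begin{enumerate}
\item[(S1)] $|DT^m(c_1)|\ge e^{\lambda m}/K$ and $|c_m|\ge m^{-K}/K$;
\item[(S2)] $\bigl|\sum_{i\ge0}(\partial_aT_a)(c_i)/DT^i(c_1)\bigr|\ge1/K$;
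\item[(S3)] every branch of $T^m$ has length at most $Ke^{-\lambda m}$;
\item[(S4)] $\bigl|\int_J\bar u\circ T^m\,\rd x-|J|\mu(u)\bigr|\le Ke^{-\lambda m}\|u\|_\infty$ for all intervals $J\subset I$ and bounded measurable $u$;
\item[(S5)] $|\mu(g\cdot g\circ T^m)|\le Ke^{-\lambda m}$.
\end{enumerate}
\end{prop}

\begin{proof}
Property (S1) is~\cite[Theorem~A]{AM03}. The sum in (S2) is nonzero when the family is transverse to the topological class of $T_a$, and this fails for at most countably many of the parameters in question; see~\cite[Sections~4 and~5]{AM03}, based on~\cite{ALM}. For Collet--Eckmann maps with negative Schwarzian derivative, (S3) is part of~\cite[Theorem~A]{NS}.

Apply~\cite{BLS} to the return map to the component of $\operatorname{supp}\mu$ containing $0$. This gives an interval $Y$ around $0$ and an induced map $T^R:Y\to Y$ with full, uniformly expanding branches of bounded distortion, such that $|\{R>m\}|$ decays exponentially. Let $p_0=\gcd R$. Young's theorems~\cite[Theorems~1--3]{Yo}, applied to the $p_0$ mixing components of the tower, yield (S5) and
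\[
\Bigl|\int_Y\psi\cdot\bar u\circ T^m\,\rd x-\mu(u)\int_Y\psi\,\rd x\Bigr|\le Ce^{-cm}\|\psi\|\,\|u\|_\infty ,
\]
where $\|\psi\|$ is the Lipschitz norm in the symbolic metric. An interval $J\subset Y$ differs from a union of cylinders of generation $q$ by a set of measure $O(e^{-cq})$. The indicator of that union has norm at most $C^q$. Taking $q$ to be a small multiple of $m$ gives (S4) for $J\subset Y$, and hence for densities of bounded variation on $Y$.

Now let $J$ be arbitrary. By Ma\~n\'e's theorem~\cite[Chapter~III]{MS}, the points avoiding $Y$ for $l$ steps have measure $O(e^{-cl})$. The rest of $J$ consists of at most $C^l$ intervals on which the first entry time to $Y$ is constant. On each of them the entry map has derivative at least $C^{-l}$ and second derivative at most $C^l$, so it produces a density of variation at most $C^l$, with a larger $C$. Taking $l$ to be a small multiple of $m$ proves (S4).
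\end{proof}

Birkhoff sums of $g$ and of $f-\mu(f)$ differ by a bounded amount. Therefore
\begin{equation}\label{eq:GK}
\sigma_a^2(f)=\mu(g^2)+2\sum_{m\ge1}\mu(g\cdot g\circ T^m).
\end{equation}

\subsection{Good sets and scales}
By Proposition~\ref{prop:static} and Lusin's theorem, the interior of $A_0$ contains compact sets $\Gamma=G\cup H$, with $|A_0\setminus\Gamma|$ as small as we please, such that:
\begin{itemize}
\item $H$ is a compact set of regular parameters;
\item $G$ is a compact set of non-regular parameters on which (S1)--(S5) hold with fixed $p$ and $K$, and on which $\sigma_a(f)$ is continuous.
\end{itemize}
Fix such a set. From now on, constants $C$ and $c$ may depend on all the choices made so far.

Let $\rho>0$. All statements below are for sufficiently small $\rho$. Put
\[
\tau=\Bigl\lfloor\frac{\log(1/\rho)}{10\log\Lambda}\Bigr\rfloor,\qquad\omega=e^{-\lambda\tau},\qquad\Delta=\rho^\beta .
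\]
Then $\Lambda^\tau\le\rho^{-1/10}$, and $\omega\ge\rho^{1/10}$ is comparable to a positive power of $\rho$. Finitely many powers $\Delta^C$, $C\ge1$, will occur, with exponents independent of $\beta$. We fix $\beta\in(0,\frac1{10})$ so small that all of them satisfy
\begin{equation}\label{eq:beta}
\Delta^C\ge\omega^{1/8}.
\end{equation}
Finally let $\alpha=\lambda/(8\log\Lambda)$ and $\kappa=\alpha\beta/5$. We consider integers $M$ and $N$, with $N$ even, such that
\begin{equation}\label{eq:MN}
\log^6(1/\rho)\le M\le N/10,\qquad N\le\rho^{-\kappa}.
\end{equation}
In particular $N\omega^{1/8}\to0$ as $\rho\to0$.

\begin{defn}
A sequence $\bfa$ of length $N$ is \emph{close} to $a_*$ if $|a_j-a_*|\le\rho$ for all $j$. It is \emph{exceptional} if it is close to a point of $G$ and $|c_{j,k}|<\Delta$ for some $0\le j<k\le N$. It is \emph{good} if it is close to a point of $\Gamma$ and not exceptional.
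\end{defn}

When $\bfa$ is close to $a_*$, the symbols $T$, $\mu$, $c_m$, $g$ and $\sigma=\sigma_{a_*}(f)$ refer to $a_*$. Since the error after $i$ steps is at most $2\rho\Lambda^i$, we have
\begin{equation}\label{eq:shadow}
\|F_{j,j+i}-T^i\|_\infty\le\rho^{2/3},\qquad i\le2\tau .
\end{equation}
Suppose an orbit segment of $\bfa$, of length at most $\tau$, avoids $(-\Delta,\Delta)$ and stays within $\rho^{2/3}$ of an orbit of $T$. The one-step derivatives along the two orbits then have ratio $1+O(\rho^{2/3}/\Delta)$, so
\begin{equation}\label{eq:shadowD}
\text{the derivatives along the two segments have ratio }1+O(\rho^{1/3}).
\end{equation}

\section{Preliminaries I: expansion and parameter exclusion}\label{sec:I}

\subsection{Distortion}
The first lemma is a form of the Koebe principle.

\begin{lem}\label{lem:koebe}
Let a composition $F$ map an open interval $Z$ diffeomorphically onto $(v,v')$. Let $h$ be the density of the image of normalized Lebesgue measure on $Z$. Then $h^{-1/2}$ is concave. Moreover, if $y=F(x)$ and $d=\dist(y,\{v,v'\})$, then
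\[
h(y)\le 2/d,\qquad\text{that is,}\qquad|DF(x)|\ge d/(2|Z|).
\]
\end{lem}

\begin{proof}
The inverse of $F$ has nonnegative Schwarzian derivative, which is equivalent to the concavity of $h^{-1/2}$. A positive concave function on $(y-d,y+d)$ is at most twice its value at $y$. So $h\ge h(y)/4$ on that interval, and $1\ge d\,h(y)/2$.
\end{proof}

The second is Tsujii's distortion estimate~\cite{Ts}, written for sequences. For an orbit $y_i=F_{j,j+i}(y_0)$ with $y_i\ne0$ for $i<m$, put
\begin{equation}\label{eq:PAS}
P_i=DF_{j,j+i}(y_0),\qquad\cA=\sum_{0\le i<m}\frac{|P_i|}{|y_i|},\qquad S=\sum_{0\le i\le m}\frac1{|P_i|}.
\end{equation}

\begin{lem}\label{lem:dist}
Let $y_i'$ and $P_i'$ correspond to an initial point $y_0'$ and to the translated sequence $(a_k+\theta)$, assumed to lie in $A_0$. Put $E=|y_0'-y_0|+\Lambda S|\theta|$. If $12\Lambda^2E\cA\le1$, then for $i\le m$,
\[
|y_i'-y_i|\le2E|P_i|,\qquad|P_i'/P_i-1|\le6\Lambda^2E\cA\le\tfrac12 .
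\]
\end{lem}

\begin{proof}
We have $|T'_{a+\theta}(y')/T_a'(y)-1|\le\Lambda^2(|y'-y|+|\theta|)/|y|$. By the mean value theorem, $e_i=|y_i'-y_i|/|P_i|$ satisfies
\[
e_{i+1}\le e_i\bigl(1+\Lambda^2e_i|P_i|/|y_i|\bigr)+\Lambda|\theta|/|P_{i+1}| .
\]
By induction, $e_i\le E\exp(2\Lambda^2E\cA)\le2E$. Since $|\theta|\le E|P_i|$, the ratio of the one-step derivatives at $y_i'$ and $y_i$ differs from $1$ by at most $3\Lambda^2E|P_i|/|y_i|$. These errors sum to at most $3\Lambda^2E\cA\le\frac14$, which gives the second bound.
\end{proof}

\subsection{Expansion}

\begin{lem}\label{lem:static}
Let $a_*\in G$, $y\in X$ and $\delta=\min_{i<m}|T^iy|$. Then $|DT^m(y)|\ge C^{-1}\delta^Ce^{\lambda m}$.
\end{lem}

\begin{proof}
Assume $\delta>0$. Let $Z$ be the branch of $T^m$ containing $y$, and let $d$ be the distance from $T^my$ to the nearest endpoint $T^mz$ of $T^mZ$, where $z\in\partial Z$. By Lemma~\ref{lem:koebe} and (S3), it suffices to prove $\delta\le Cd^c$, and we may assume that $d$ is small.

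Then $z\ne\pm1$, because $T^my\in X$. So $T^iz=0$ for some $i<m$. The interval $J$ between $0$ and $T^iy$ is mapped by $T^{m-i}$ diffeomorphically onto an interval $J'$ of length $d$. Let $q=\round{\log(1/d)/(2\log\Lambda)}$, so that $|T^lJ'|\le d^{1/2}$ for $l\le q$. If $0$ belonged to both $T^lJ'$ and $T^{l'}J'$, with $l<l'\le q$, then $|c_{l'-l}|\le d^{1/2}$. For small $d$ this contradicts (S1). Hence $T^q$ has at most one critical point in $J'$, and $J$ meets at most two branches of $T^{m-i+q}$. By (S3), $\delta\le|J|\le2Ke^{-\lambda q}\le Cd^c$.
\end{proof}

\begin{lem}\label{lem:exp}
Let $\bfa$ be close to $a_*\in G$. Let $y_0\in X$, and suppose that $y_i=F_{j,j+i}(y_0)$ satisfies $|y_i|\ge\Delta$ for $0\le i<m$. Then:
\begin{enumerate}
\item[(i)] $|P_m|\ge\Delta^Ce^{\lambda m/2}$;
\item[(ii)] if $m\ge1$ and $|y_m|<\Delta$, then $|y_0P_m|\ge C^{-1}\Delta^{1-\alpha}$.
\end{enumerate}
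\end{lem}

\begin{proof}
(i) By~\eqref{eq:shadow},~\eqref{eq:shadowD} and Lemma~\ref{lem:static}, the derivative along any piece of the orbit of length $l\le\tau$ is at least $\Delta^Ce^{\lambda l}$. For $l=\tau$ this is at least $e^{\lambda\tau/2}$, by~\eqref{eq:beta}. Cut the orbit into pieces of length $\tau$ and one shorter piece.

(ii) If $m\ge\tau$, then (i) and~\eqref{eq:beta} give $|y_0P_m|\ge1$. Let $m<\tau$. Then $|T^my_0|\le2\Delta$. The image of the branch of $T^m$ containing $y_0$ has its endpoints among $-1,c_1,\dots,c_m$. By (S1) they are at distance at least $m^{-K}/(2K)$ from $T^my_0$. Lemma~\ref{lem:koebe}, (S3) and~\eqref{eq:shadowD} give
\[
|P_m|\ge C^{-1}m^{-K}e^{\lambda m}\ge C^{-1}e^{\lambda m/2}.
\]
This suffices if $|y_0|\ge\Delta^{1/2}$. Otherwise
\[
\tau^{-K}/K\le|c_m|\le2\Delta+\Lambda^m\Delta^{1/2},
\]
which forces $\Lambda^m\ge\Delta^{-1/4}$. Thus $e^{\lambda m/2}\ge\Delta^{-\alpha}$, and we use $|y_0|\ge\Delta$.
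\end{proof}

\subsection{Parameter exclusion}

\begin{prop}\label{prop:excl}
For arbitrary real numbers $b_1,\dots,b_N$,
\[
\bigl|\{s\in\bR:\ (s+b_1,\dots,s+b_N)\text{ is exceptional}\}\bigr|\le\rho^\kappa .
\]
\end{prop}

\begin{proof}
Fix $j<k$. Let $B$ be the set of $s$ for which $(s+b_i)$ is close to a point of $G$, $|c_{j,k}|<\Delta$, and $|c_{j,i}|\ge\Delta$ for $j<i<k$. We shall prove $|B|\le CN\Delta^\alpha$. Summing over $j$ and $k$ then gives the bound $CN^3\Delta^\alpha\le\rho^\kappa$.

Let $s\in B$ and $m=k-j-1$. Consider the orbit $y_i=c_{j,j+1+i}$ of the critical value, with $y_{-1}=0$, and the corresponding quantities~\eqref{eq:PAS}. By (S1) and~\eqref{eq:shadow}, $m>\tau$. The chain rule gives
\[
\frac{\rd c_{j,k}}{\rd s}=P_mQ(s),\qquad Q(s)=\sum_{i=0}^m\frac{(\partial_aT_{a_{j+1+i}})(y_{i-1})}{P_i}.
\]
By~\eqref{eq:shadow},~\eqref{eq:shadowD} and (S1), the terms with $i\le\tau$ differ from those in (S2) by $O(\rho^{1/3})$ in total. By Lemma~\ref{lem:exp}(i) and~\eqref{eq:beta},
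\[
\sum_{\tau<i\le m}|P_i|^{-1}\le C\Delta^{-C}\omega^{1/2}=o(1),
\]
and the tail of the series in (S2) is $O(\omega)$. Therefore
\[
|Q(s)|\ge1/(2K),\qquad S\le C .
\]

Let $\delta>0$ be a small constant and $J_s=(s-\delta/\cA,s+\delta/\cA)$; note that $\cA\ge1$. For $s'\in J_s$, Lemma~\ref{lem:dist} applies with $E\cA\le C\delta$. It gives $|P_i'/P_i-1|\le C\delta$ for $i\le m$, and $|y_i'-y_i|\le2E\cA\le C\delta$ for $i<m$. As $S\le C$, it follows that $|Q(s')-Q(s)|\le C\delta$. Fix $\delta$ so that this is at most $1/(4K)$. Then $c_{j,k}$ is a monotone function on $J_s$, with derivative at least $|P_m|/(8K)$ in modulus. Hence
\[
\frac{|B\cap J_s|}{|J_s|}\le C\Delta\frac{\cA}{|P_m|}=C\Delta\sum_{i<m}\frac1{|y_i|\,|P_m/P_i|}\le CN\Delta^\alpha .
\]
The last step is Lemma~\ref{lem:exp}(ii), applied to each segment $y_i,\dots,y_m$.

Any compact subset of $B$ is covered by finitely many intervals $J_s$ with multiplicity at most two. They all lie in an interval of bounded length, so $|B|\le CN\Delta^\alpha$.
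\end{proof}

\section{Preliminaries II: loss of memory}\label{sec:II}

\subsection{Near Collet--Eckmann parameters}
In this subsection $\bfa$ is a good sequence close to $a_*\in G$.

\begin{lem}\label{lem:short}
Every branch of $F_{k,k+\tau}$ has length at most $C\omega$.
\end{lem}

\begin{proof}
Let $z$ be a critical point of $T^\tau$, so that $T^iz=0$ for a unique $i<\tau$. By (S1), the branch of $T^i$ containing $z$ is mapped over $(-\delta,\delta)$, where $\delta=\tau^{-K}/K$. By Lemma~\ref{lem:koebe}, $|DT^i|\ge\delta/8$ on the part of that branch where $|T^i|\le\delta/2$. So $T^i$ takes both values $\pm2\rho^{2/3}$ within distance $16\rho^{2/3}/\delta\le\omega$ of $z$. By~\eqref{eq:shadow}, $F_{k,k+i}$ has a zero within distance $\omega$ of $z$. This zero is a critical point of $F_{k,k+\tau}$, and the claim follows from (S3).
\end{proof}

Let $\Omega$ be the union of the branches of $F_{0,\tau}$ which do not have $\pm1$ as an endpoint. By Lemma~\ref{lem:short}, $\Omega$ contains $X$ up to a finite set. Let $\bfP$ be normalized Lebesgue measure on $\Omega$, with expectation $\bfE$. For $k\ge\tau$, let $\cF_k$ be generated by the branches of $F_{0,k}$ in $\Omega$. These $\sigma$-algebras increase with $k$, and Lemma~\ref{lem:short} shows that
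\begin{equation}\label{eq:osc}
x_k\text{ oscillates by at most }C\omega\text{ on each atom of }\cF_{k+\tau}.
\end{equation}

\begin{lem}\label{lem:ends}
Let $Z$ be an atom of $\cF_k$ and let $v$ be an endpoint of $F_{0,k}Z$. For all $r>0$,
\[
|\{x\in Z:\ |x_k-v|\le r\}|\le\Delta^{-C}r^{1/2}|Z| .
\]
\end{lem}

\begin{proof}
Let $z$ be the endpoint of $Z$ mapped to $v$. Then $F_{0,j}(z)=0$ for some $j<k$, and $v=c_{j,k}$. Since $\bfa$ is not exceptional, $j$ is unique and $z$ lies inside a branch $Z'$ of $F_{0,j}$. For the same reason, $F_{0,j}Z'\supset(-\Delta,\Delta)$. A positive concave function on $(-\Delta,\Delta)$ varies by a factor of at most $3$ on $[-\Delta/2,\Delta/2]$. By Lemma~\ref{lem:koebe}, $F_{0,j}|_{Z'}$ has distortion at most $9$ on the preimage of the latter interval.

Consider the orbit $y_i=c_{j,j+1+i}$, $0\le i\le m=k-j-1$, which avoids $(-\Delta,\Delta)$. Applying Lemma~\ref{lem:exp}(i) to each segment $y_i,\dots,y_m$, we find an exponent $C_1$ such that
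\[
\cA/|P_m|\le\Delta^{1-C_1},\qquad|P_m|\ge\Delta^{C_1-2}.
\]
Put $\ell=\Delta^{C_1}/|P_m|$, so that $\ell\cA\le\Delta$ and $\ell\le\Delta^2$. By Lemma~\ref{lem:dist} with $\theta=0$, we have $|DF_{j+1,k}|\ge|P_m|/2$ within distance $\ell$ of $y_0$.

Let $u_0=(\ell/\Lambda)^{1/2}\le\Delta/2$. For $|u|\le u_0$ we have $u^2/(2\Lambda)\le|T_{a_{j+1}}(u)-y_0|\le\ell$. So $F_{j,k}$ has no critical point with $0<|u|\le u_0$, and
\[
|F_{j,k}(u)-v|\ge\frac{|P_m|u^2}{4\Lambda}=\frac{\Delta^{C_1}}{4\Lambda^2}\Bigl(\frac u{u_0}\Bigr)^2,\qquad|u|\le u_0 .
\]
Thus $Z$ contains an interval $Z_0$, adjacent to $z$, which $F_{0,j}$ maps onto $(0,u_0)$ or $(-u_0,0)$. Suppose $r<\Delta^{C_1}/(4\Lambda^2)$. By monotonicity of $F_{0,k}$ on $Z$, the set in the statement lies in $Z_0$. By the distortion bound, its measure is at most $18\Lambda(r\Delta^{-C_1})^{1/2}|Z_0|$. For larger $r$ the claim is trivial.
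\end{proof}

\begin{prop}\label{prop:memory}
For $\tau\le k\le N-\tau$ and Lipschitz $u$,
\[
\bigl|\bfE[\bar u(x_{k+\tau})\mid\cF_k]-\mu(u)\bigr|\le C\omega^{1/8}\|u\|_\infty+C\rho^{2/3}\Lip(u).
\]
\end{prop}

\begin{proof}
Let $h$ be the density of $x_k$ conditioned on an atom of $\cF_k$. By~\eqref{eq:shadow}, the conditional expectation equals $\int h\cdot\bar u\circ T^\tau\,\rd y$ up to an error $C\rho^{2/3}\Lip(u)$.

Set $h$ to zero within distance $r=\omega^{1/2}$ of the endpoints of its support. By Lemma~\ref{lem:ends} and~\eqref{eq:beta}, this removes mass at most $2\omega^{1/8}$. By Lemma~\ref{lem:koebe}, the truncated function $h_r$ is at most $2/r$, and each set $\{h_r>s\}$ is a union of at most two intervals. Apply (S4) to these intervals and integrate over $s$:
\[
\Bigl|\int h_r\cdot\bar u\circ T^\tau\,\rd y-\mu(u)\int h_r\,\rd y\Bigr|\le\frac{4K\omega}r\|u\|_\infty=4K\omega^{1/2}\|u\|_\infty .\qedhere
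\]
\end{proof}

Put $\xi_k=g(x_k)$. Proposition~\ref{prop:memory} and~\eqref{eq:osc} give, for $2\tau\le k\le N-\tau$,
\begin{equation}\label{eq:xi}
|\bfE[\xi_k\mid\cF_{k-\tau}]|\le C\omega^{1/8},\qquad|\xi_k-\bfE[\xi_k\mid\cF_{k+\tau}]|\le C\omega .
\end{equation}
We also note that $T^ix_k=x_{k+i}+O(\rho)$ for $i<p$. Hence, for any set $B$ of $L$ consecutive times in $[0,N-p]$,
\begin{equation}\label{eq:bar}
\sum_{k\in B}\bar u(x_k)=\sum_{k\in B}u(x_k)+O\bigl(\|u\|_\infty+L\rho\Lip(u)\bigr).
\end{equation}

\begin{lem}\label{lem:conc}
Fix $b,\ve>0$. Let $\Psi_j$, $0\le j<N/2$, be functions on $\Omega$ bounded by $b$. Suppose that for $j\ge2\tau$ the function $\Psi_j$ oscillates by at most $\ve$ on each atom of $\cF_{j+M+\tau}$, and that $|\bfE[\Psi_j\mid\cF_{j-\tau}]|\le\ve$. Then
\[
\bfP\Bigl(\Bigl|\frac2N\sum_{j<N/2}\Psi_j\Bigr|>4\ve\Bigr)\le4M\exp\Bigl(-\frac{\ve^2N}{64b^2M}\Bigr).
\]
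\end{lem}

\begin{proof}
The terms with $j<2\tau$ contribute at most $\ve$ to the average. For the others, $\Psi_j$ is within $2\ve$ of
\[
d_j=\bfE[\Psi_j\mid\cF_{j+M+\tau}]-\bfE[\Psi_j\mid\cF_{j-\tau}].
\]
Along each residue class modulo $2M$, the $d_j$ are martingale differences bounded by $2b$, and there are at most $N/(2M)$ of them. On the event in question, the sum over some class exceeds $\ve N/(4M)$ in modulus. Apply the Azuma--Hoeffding inequality to each class.
\end{proof}

\subsection{Near regular parameters}

\begin{lem}\label{lem:regular}
Let $\bfa$ be close to $a_*\in H$ and let $m\le N$. For all $x\in X$ outside a set of measure at most $Ce^{-cm}$,
\[
\Bigl|\sum_{i=j}^{j'}\bigl(f(x_i)-\mu(f)\bigr)\Bigr|\le C\qquad\text{whenever }m\le j\le j'\le N .
\]
\end{lem}

\begin{proof}
By compactness, it suffices to treat sequences in a small neighbourhood $V$ of one regular parameter $a_0$. The basin of the attracting cycle of $T_{a_0}$ contains $0$ and has full measure~\cite[Chapters~II and~III]{MS}. Choose an open set $U$, containing $0$ and the cycle, such that $\overline U$ lies in the basin and $T_{a_0}\overline U\subset U$. For small $V$ there is $d\in(0,\ve_0)$ such that $\dist(T_a\overline U,I\setminus U)\ge2d$ for all $a\in V$. Choose $q$ large, and then shrink $V$, so that
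\[
|\{x:\ F_{j,j+q-1}(x)\notin U\}|\le d/4
\]
for all sequences in $V$.

Let $y\in X\setminus U$. The interval $(y-d,y+d)$ contains no critical value of $F_{j,j+q}$, so each component $Z$ of its preimage is mapped onto it diffeomorphically. These components are disjoint and lie in the set just displayed. By Lemma~\ref{lem:koebe},
\[
\sum_{x:\,F_{j,j+q}(x)=y}\frac1{|DF_{j,j+q}(x)|}\le\frac2d\sum_Z|Z|\le\frac12 .
\]
Orbits that enter $U$ never leave it. So the image of Lebesgue measure on $X$ under $F_{0,lq}$ has density at most $2^{-l}$ outside $U$. This proves that $|\{x\in X:x_m\notin U\}|\le Ce^{-cm}$.

If $x_m\in U$ and $V$ is small, the orbit reaches in boundedly many steps a neighbourhood of the cycle on which a fixed iterate contracts. Hence $|x_{m+i}-z_i|\le C(e^{-ci}+\rho)$ for an orbit $(z_i)$ on the attracting cycle of $T$. Since $N\rho\le1$, the sums are bounded.
\end{proof}

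\begin{lem}\label{lem:cont}
If $a,a'\in\Gamma$ and $|a-a'|\le3\rho$, then $|\mu_a(f)-\mu_{a'}(f)|\le C\omega$.
\end{lem}

\begin{proof}
The sets $G$ and $H$ are disjoint and compact, so both parameters lie in the same one. On $H$ the cycle depends smoothly on the parameter. On $G$, use (S4) with $J=I$ and $m=\tau$. The first $\tau+p$ iterates of $T_a$ and $T_{a'}$ differ by at most $C\rho\Lambda^\tau\le\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

\subsection{Random curves}
We isolate the randomness that the proof requires.

\begin{defn}
A \emph{driving} is a random curve $\gamma:[0,1]\to\bR$ together with a random array $(a_{n,k})_{1\le k\le n}$, on a probability space with measure $\bP$, such that:
\begin{enumerate}
\item[(D1)] For some constant $\eta\in(0,1]$, almost surely $\gamma$ is $\eta$-H\"older and $\max_k|a_{n,k}-\gamma(k/n)|=O(n^{-\eta})$. For each $t>0$, the law of $\gamma(t)$ is absolutely continuous.
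\item[(D2)] There are numbers $1\le\ell_n=n^{o(1)}$ such that, given the other entries of row $n$, the entry $a_{n,k}$ has a conditional density bounded by $e^{\ell_n}$.
\item[(D3)] For each $\delta>0$ there is $C_\delta$ such that the following holds for large $n$ and $\delta n\le k\le n$. Given the differences $a_{n,j}-a_{n,k}$ for $k\le j\le\min(n,k+\sqrt n)$, and the entries $a_{n,j}$ for $j\le k-\delta n$, the entry $a_{n,k}$ has a conditional density bounded by $C_\delta$.
\end{enumerate}
\end{defn}

To verify a bound on a conditional density, one may condition on more variables. Let $\phi$ be a $C^\infty$ function which equals $1$ on $[0,2]$ and vanishes outside $(-1,3)$. Let $\vartheta_{l,i}$ be independent and uniform on $[-1,1]$, and put
\[
\Xi(t)=\sum_{l\ge0}e^{-l^2}\sum_{i=0}^{2^l}\vartheta_{l,i}\,\phi(2^lt-i).
\]
The series converges in every $C^r$, uniformly in the coefficients. So the law of $\Xi$ has compact support in $C^\infty$.

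\begin{lem}\label{lem:probe}
For every H\"older curve $\gamma_0$, the curve $\gamma=\gamma_0+\Xi$ and the array $a_{n,k}=\gamma(k/n)$ form a driving.
\end{lem}

\begin{proof}
Property (D1) is clear. Let $t_0=k/n$ and $i=\round{2^lt_0}$. The bump $\phi(2^lt-i)$ equals $1$ on $[t_0,t_0+2^{-l}]$ and vanishes outside $(t_0-2\cdot2^{-l},t_0+3\cdot2^{-l})$. Condition on all coefficients except $\vartheta_{l,i}$. If $3n\le2^l<6n$, this coefficient affects only the entry $a_{n,k}$ of row $n$, which gives (D2) with $\ell_n=O(\log^2n)$. If $l$ is fixed with $2^{1-l}\le\delta$, then for large $n$ it affects none of the variables conditioned on in (D3), which gives (D3).
\end{proof}

\subsection{Most windows are good}
Fix a driving and a point $x\in(-1,1)$, and choose $X$ to contain $x$. When defining $x_{n,k}$, replace any parameter outside $A_0$ by the nearest point of $A_0$. Then $x_{n,k}\in X$ always. On the event
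\[
\mathcal E=\{\gamma([0,1])\subset\operatorname{int}A_0\}
\]
no replacement is made for large $n$. Put
\[
\rho=n^{-\eta/2},\qquad M=M_n,\qquad N=2M\lceil(\ell_n+\log n)\log n\rceil .
\]
For Theorem~\ref{thm:mean} any admissible choice of $M_n$ will do. Since $N=n^{o(1)}$, condition~\eqref{eq:MN} holds for large $n$. For $1\le k\le n-N$ let $\bfa^{n,k}=(a_{n,k+1},\dots,a_{n,k+N})$.

\begin{lem}\label{lem:few}
Almost surely, $\bfa^{n,k}$ is exceptional for only $o(n)$ values of $k$.
\end{lem}

\begin{proof}
Let $e_{n,k}$ be the indicator that $\bfa^{n,k}$ is exceptional, and let $e_{n,k}=0$ for $k$ outside $[1,n-N]$. Apply (D3) to $a_{n,k+1}$, and then Proposition~\ref{prop:excl}. For $k\ge\delta n$ this gives
\begin{equation}\label{eq:cond}
\bP(e_{n,k}=1\mid a_{n,j},\ j\le k-\delta n)\le C_\delta\rho^\kappa .
\end{equation}
Fix an integer $m$ with $m\kappa\eta>2$. Let $q$ be a large integer and $\delta=1/(2q)$. For $0\le i<q$, let $V_i$ be the average of $e_{n,k}$ over $in/q\le k<(i+1)n/q$. For large $n$, the variable $V_i$ is determined by the entries with index at most $(i+2)n/q-\delta n$.

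Take indices $1\le i_1<\dots<i_m$ of equal parity. Successive conditioning,~\eqref{eq:cond} and Markov's inequality yield
\[
\bP(V_{i_1}>1/q,\dots,V_{i_m}>1/q)\le(C_q\rho^\kappa)^m=C_q^m\,n^{-m\kappa\eta/2}.
\]
This is summable in $n$. So almost surely, for large $n$, at most $2m$ of the $V_i$ exceed $1/q$. Hence $\limsup_n n^{-1}\sum_ke_{n,k}\le(2m+1)/q$, and we let $q\to\infty$.
\end{proof}

\begin{lem}\label{lem:kick}
For each good sequence $\bfa$, let $D(\bfa)\subset X$ be a set of measure at most $CMe^{-cN/M}$, such that the relation $y\in D(\bfa)$ is Borel. Almost surely on $\mathcal E$, for all large $n$, we have $x_{n,k}\notin D(\bfa^{n,k})$ whenever $\bfa^{n,k}$ is good.
\end{lem}

\begin{proof}
Condition on all entries of row $n$ except $a_{n,k}$. This fixes $x_{n,k-1}\in X$ and $\bfa^{n,k}$. The map $a\mapsto T_a(x_{n,k-1})$ is monotone on $A_0$, with derivative at least $1/\Lambda$ in modulus. By (D2),
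\[
\bP\bigl(a_{n,k}\in A_0,\ \bfa^{n,k}\text{ is good},\ x_{n,k}\in D(\bfa^{n,k})\bigr)\le\Lambda e^{\ell_n}CMe^{-cN/M}.
\]
By the choice of $N$, this is at most $n^{-3}$ for large $n$. Sum over $k$ and $n$, and apply the Borel--Cantelli lemma.
\end{proof}

For a good sequence, we now let $a_*$ be the smallest point of $\Gamma$ to which it is close. Call $t\in[1/n,1-N/n]$ a \emph{good time} if $\gamma(t)\in\Gamma$ and $\bfa^{n,\round{nt}}$ is not exceptional. By (D1), almost surely, for large $n$ and every good time $t$, the sequence $\bfa^{n,\round{nt}}$ is close to $\gamma(t)$. It is therefore good, and
\begin{equation}\label{eq:near}
|\gamma(t+j/n)-a_*|\le3\rho,\qquad0\le j\le N .
\end{equation}
By Lemma~\ref{lem:few}, the times that are not good have measure at most $b_\Gamma+o(1)$, where
\[
b_\Gamma=|\{t:\ \gamma(t)\notin\Gamma\}| .
\]
Choose a sequence of sets $\Gamma$ for which the numbers $|A_0\setminus\Gamma|$ are summable. Almost every point of $A_0$ lies in all but finitely many of them. By (D1) and Fubini's theorem, almost surely on $\mathcal E$, we have $b_\Gamma\to0$ along this sequence. In particular $\gamma(t)$ is regular or Collet--Eckmann for almost every $t$.

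\subsection{Finishing the proof}
Let $\ve>0$. For a good sequence put
\[
D(\bfa)=\Bigl\{y\in X:\ \Bigl|\frac2N\sum_{j<N/2}f(F_{0,j}y)-\mu(f)\Bigr|>5\ve\Bigr\}.
\]
Then $|D(\bfa)|\le CMe^{-cN/M}$, with constants depending on $\ve$. For $a_*\in G$ this follows from Lemma~\ref{lem:conc} with $\Psi_j=\xi_j$, using~\eqref{eq:osc},~\eqref{eq:xi} and~\eqref{eq:bar}. For $a_*\in H$ it follows from Lemma~\ref{lem:regular}, with $m$ a small multiple of $\ve N$.

By Lemmas~\ref{lem:kick} and~\ref{lem:cont}, almost surely on $\mathcal E$, for large $n$ and all good times $s$,
\[
\Bigl|\frac2N\sum_{j<N/2}f(x_{n,\round{ns}+j})-\hat\mu_s(f)\Bigr|\le6\ve .
\]
The integral of the sliding average over $s\in[0,t]$ equals $\zeta_n(x,t)+O(N/n)$. Hence
\[
\limsup_{n\to\infty}\ \sup_t\Bigl|\zeta_n(x,t)-\int_0^t\hat\mu_s(f)\,\rd s\Bigr|\le6\ve+2\|f\|_\infty b_\Gamma .
\]
Let $\ve\to0$ and $b_\Gamma\to0$, and exhaust $A$ by countably many intervals $A_0$. Then let $f$ run through a countable set of Lipschitz functions dense in $C^0(I)$. We have proved the following: \emph{for every driving and every $x\in(-1,1)$, almost surely on the event that $\gamma$ stays in $A$,~\eqref{eq:mean} holds for all continuous $f$.}

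By Fubini's theorem it holds, almost surely on that event, for Lebesgue almost every $x$. The curves in $A$ violating the conclusion of Theorem~\ref{thm:mean} form a Borel set. By Lemma~\ref{lem:probe}, every translate of this set in $C^r$ has probability zero for the law of $\Xi$. So the set is shy. \qed

\section{Proof of Theorem~\ref{thm:fluct}}\label{sec:fluct}

For a good sequence and $0\le j<N/2$, define
\[
Y_j(s)=M^{-1/2}\int_0^{sM}\bigl[f(x_{j+\round u})-\mu(f)\bigr]\,\rd u,\qquad s\in[0,1].
\]
Fix a bounded Lipschitz function $\Phi$ on $C^0([0,1],\bR)$.

\subsection{A conditional invariance principle}
In this subsection $\bfa$ is a good sequence close to $a_*\in G$. For a set of times $B$, write $S_B=\sum_{i\in B}\xi_i$.

\begin{lem}\label{lem:var}
Let $B=[k,k+L)$, where $2\tau\le k$, $2\tau\le L$ and $k+L\le N-M$. Then
\[
\bfE[S_B^2\mid\cF_{k-\tau}]=L\sigma^2+O(\tau+L^2\omega^{1/8}).
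\]
\end{lem}

\begin{proof}
Expand the square into terms $\xi_i\xi_{i+l}$ with $l\ge0$. If $l\ge2\tau$, condition first on $\cF_{i+\tau}$. By~\eqref{eq:xi}, each such term contributes $O(\omega^{1/8})$.

If $l<2\tau$, put $u_l=g\cdot g\circ T^l$. Then $\|u_l\|_\infty\le C$ and $\Lip(u_l)\le C\Lambda^{2\tau}\le C\rho^{-1/5}$. By~\eqref{eq:shadow}, $\xi_i\xi_{i+l}=u_l(x_i)+O(\rho^{2/3})$. By~\eqref{eq:bar} and Proposition~\ref{prop:memory}, the sum of these terms over $k\le i<k+L-l$ has conditional expectation
\[
(L-l)\mu(u_l)+O(1+L\omega^{1/8}).
\]
Finally, (S5) and~\eqref{eq:GK} give
\[
L\mu(u_0)+2\sum_{1\le l<2\tau}(L-l)\mu(u_l)=L\sigma^2+O(1+L\omega).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:clt}
As $\rho\to0$, we have $\bfE[\Phi(Y_j)\mid\cF_{j-\tau}]-\cW_\sigma(\Phi)\to0$. The convergence is uniform in $M$, $N$, $a_*$, $\bfa$, the index $j\in[2\tau,N/2)$, and the atom of $\cF_{j-\tau}$.
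\end{prop}

\begin{proof}
It suffices to consider a sequence of such data with $\rho\to0$. Since $\sigma$ is bounded on $G$, we may assume that it converges. Work conditionally on the chosen atom. By~\eqref{eq:bar}, we may replace $f(x_i)-\mu(f)$ by $\xi_i$ in the definition of $Y_j$.

We use Bernstein's blocks. Let $L=\lceil M^{2/5}\rceil$, so that $\tau^2=o(L)$ and $L=o(M^{1/2})$ by~\eqref{eq:MN}. Put $k_i=j+i(L+2\tau)$. Split time into blocks $B_i=[k_i,k_i+L)$ and gaps $B_i'=[k_i+L,k_{i+1})$. An incomplete block or gap changes $Y_j$ by $O(LM^{-1/2})=o(1)$.

Let $\cG_i=\cF_{k_i-\tau}$ and define the martingale differences
\[
d_i=\bfE[S_{B_i}\mid\cG_{i+1}]-\bfE[S_{B_i}\mid\cG_i].
\]
By~\eqref{eq:xi}, $d_i=S_{B_i}+O(L\omega^{1/8})$. The accumulated error is $O(M\omega^{1/8})=o(1)$. Moreover $|d_i|\le CL=o(M^{1/2})$, and by Lemma~\ref{lem:var},
\[
\frac1M\sum_{i:\,k_i<j+sM}\bfE[d_i^2\mid\cG_i]=s\sigma^2+o(1)
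\]
uniformly. The martingale invariance principle~\cite[Chapter~4]{HH} shows that the blocks produce a Brownian motion with variance $\lim\sigma^2$.

In the same way, the sums over the gaps are martingale differences for the filtration $(\cF_{k_i+L-\tau})_i$, up to a total error $o(1)$. These differences are bounded by $C\tau$. By Doob's inequality, the maximum of their partial sums has second moment $O(\tau^2M/L)=o(M)$. So the gaps do not contribute.
\end{proof}

\subsection{Finishing the proof}
Let $\ve>0$. For a good sequence put $\Psi_j=\Phi(Y_j)-\cW_\sigma(\Phi)$ and
\[
D(\bfa)=\Bigl\{x\in X:\ \Bigl|\frac2N\sum_{j<N/2}\Psi_j(x)\Bigr|>4\ve\Bigr\}.
\]
Again $|D(\bfa)|\le CMe^{-cN/M}$. Indeed, let $a_*\in G$. By~\eqref{eq:osc}, $\Psi_j$ oscillates by at most $CM^{1/2}\omega=o(1)$ on the atoms of $\cF_{j+M+\tau}$. Together with Proposition~\ref{prop:clt}, this allows us to apply Lemma~\ref{lem:conc}. If $a_*\in H$, then $\sigma=0$, and we apply Lemma~\ref{lem:regular} with $m$ a small multiple of $\ve N$. Off a set of measure $Ce^{-cN}$ it gives $\|Y_j\|_\infty\le CM^{-1/2}$ for all $j\ge m$.

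Now fix a driving and an initial point as in Section~\ref{sec:mean}, and put
\[
\Theta_n(t)=\Phi(\chi_{n,t})-\cW_{\hat\sigma_t(f)}(\Phi).
\]
Let $t$ be a good time and $k=\round{nt}$. Form $Y_j$ and $\Psi_j$ from the sequence $\bfa^{n,k}$ and the point $x_{n,k}$. Suppose that $\gamma(t+j/n)\in\Gamma$. By~\eqref{eq:near} and Lemma~\ref{lem:cont},
\[
\|\chi_{n,t+j/n}-Y_j\|_\infty\le CM^{1/2}\omega=o(1).
\]
Since $\sigma_a(f)$ is continuous on $\Gamma$, it follows that $\Theta_n(t+j/n)=\Psi_j+o(1)$, uniformly. For each $j$, the times $t$ with $\gamma(t+j/n)\notin\Gamma$ have measure at most $b_\Gamma$. Lemma~\ref{lem:kick} therefore gives, almost surely on $\mathcal E$,
\[
\limsup_{n\to\infty}\int_0^{1-N/n}\Bigl|\frac2N\sum_{j<N/2}\Theta_n(t+j/n)\Bigr|\,\rd t\le4\ve+4\|\Phi\|_\infty b_\Gamma .
\]
Let $\ve\to0$ and $b_\Gamma\to0$. For continuous $w$, replacing $\Theta_n$ by its sliding average changes $\int w\,\Theta_n\,\rd t$ by $o(1)$. So $\int w\,\Theta_n\,\rd t\to0$ for all continuous $w$.

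Weak convergence on the separable space $C^0([0,1],\bR)$ is determined by countably many bounded Lipschitz functions. Hence \emph{for every driving and every $x\in(-1,1)$, almost surely on the event that $\gamma$ stays in $A$,~\eqref{eq:fluct} holds for all $w$ and $\Phi$.} Fubini's theorem and Lemma~\ref{lem:probe} complete the proof, as in Section~\ref{sec:mean}. \qed

\section{Proofs of the generalizations}\label{sec:gen}

\subsection{Proof of Theorem~\ref{thm:gen}(i)}
It suffices to check that $\gamma_0+B$ defines a driving. Property (D1) holds with any sufficiently small $\eta$. Given the other entries of its row, $a_{n,k}$ is Gaussian with variance at least $c/n$, which gives (D2). Given the path up to time $k/n-\delta$ and its increments after time $k/n$, the entry $a_{n,k}$ is Gaussian with variance at least $c\delta$, which gives (D3). \qed

\subsection{Proof of Theorem~\ref{thm:gen}(ii)}
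Property (D1) is clear. Conditioning on $\theta$ and on the other noise variables gives (D2) with $\ell_n=1+\log(1/\ve_n)$. Conditioning on all the noise variables gives (D3) without the conditioning on earlier entries.

Property (D3) was used only in Lemma~\ref{lem:few}. Its weaker form and Proposition~\ref{prop:excl} still give $\bP(e_{n,k}=1)\le C\rho^\kappa$, so $n^{-1}\sum_ke_{n,k}\to0$ in probability. By a diagonal argument, every subsequence has a further subsequence along which Lemma~\ref{lem:few} holds for all of the countably many choices of $A_0$ and $\Gamma$. Along it, the proofs in Sections~\ref{sec:mean} and~\ref{sec:fluct} give almost sure convergence. This is equivalent to convergence in probability along the full sequence. \qed

\begin{thebibliography}{99}

\bibitem{ALM} A.~Avila, M.~Lyubich and W.~de Melo, Regular or stochastic dynamics in real analytic families of unimodal maps, \emph{Invent. Math.} 154 (2003).

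\bibitem{AM03} A.~Avila and C.~G.~Moreira, Statistical properties of unimodal maps: smooth families with negative Schwarzian derivative, \emph{Ast\'erisque} 286 (2003); arXiv:math/0105221.

\bibitem{AM05} A.~Avila and C.~G.~Moreira, Statistical properties of unimodal maps: the quadratic family, \emph{Ann. of Math.} 161 (2005).

\bibitem{Ba} C.~Baesens, Slow sweep through a period-doubling cascade: delayed bifurcations and renormalisation, \emph{Phys. D} 53 (1991).

\bibitem{BV} V.~Baladi and M.~Viana, Strong stochastic stability and rate of mixing for unimodal maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 29 (1996).

\bibitem{BC} M.~Benedicks and L.~Carleson, On iterations of $1-ax^2$ on $(-1,1)$, \emph{Ann. of Math.} 122 (1985).

\bibitem{BY} A.~Blumenthal and Y.~Yang, Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps, arXiv:1805.09219.

\bibitem{BLS} H.~Bruin, S.~Luzzatto and S.~van Strien, Decay of correlations in one-dimensional dynamics, \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003); arXiv:math/0208114.

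\bibitem{DL} M.~Demers and C.~Liverani, Central limit theorem for sequential dynamical systems, arXiv:2502.07765.

\bibitem{DFF} J.~De Simoi, K.~Fernando and N.~Fleming-V\'azquez, Statistical properties of mostly expanding fast-slow partially hyperbolic systems, arXiv:2511.13919.

\bibitem{DSL} J.~De Simoi and C.~Liverani, Limit theorems for fast-slow partially hyperbolic systems, \emph{Invent. Math.} 213 (2018).

\bibitem{DK} N.~Dobbs and A.~Korepanov, On the timescale at which statistical stability breaks down, arXiv:1807.03652.

\bibitem{DS} N.~Dobbs and M.~Stenlund, Quasistatic dynamical systems, \emph{Ergodic Theory Dynam. Systems} 37 (2017).

\bibitem{DT} N.~Dobbs and M.~Todd, Free energy and equilibrium states for families of interval maps, \emph{Mem. Amer. Math. Soc.} 286 (2023).

\bibitem{DoS} D.~Dolgopyat and O.~Sarig, Temporal distributional limit theorems for dynamical systems, \emph{J. Stat. Phys.} 166 (2017).

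\bibitem{FS} A.~Fruchard and R.~Sch\"afke, Sur le retard \`a la bifurcation, \emph{ARIMA} 9 (2008).

\bibitem{GS} J.~Graczyk and G.~\'Swi\k{a}tek, Generic hyperbolicity in the logistic family, \emph{Ann. of Math.} 146 (1997).

\bibitem{HH} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{HK} B.~Hunt and V.~Kaloshin, Prevalence, in \emph{Handbook of Dynamical Systems}, vol.~3, Elsevier, 2010.

\bibitem{HSY} B.~Hunt, T.~Sauer and J.~Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Ja} M.~Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, \emph{Comm. Math. Phys.} 81 (1981).

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne, Averaging and rates of averaging for uniform families of deterministic fast-slow skew product systems, arXiv:1509.06772.

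\bibitem{Le} J.~Lepp\"anen, Intermittent quasistatic dynamical systems: weak convergence of fluctuations, arXiv:1710.11371.

\bibitem{LS} J.~Lepp\"anen and M.~Stenlund, Quasistatic dynamics with intermittency, arXiv:1510.02748.

\bibitem{Ly97} M.~Lyubich, Dynamics of quadratic polynomials, I--II, \emph{Acta Math.} 178 (1997).

\bibitem{Ly02} M.~Lyubich, Almost every real quadratic map is either regular or stochastic, \emph{Ann. of Math.} 156 (2002).

\bibitem{MS} W.~de Melo and S.~van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{Ne} A.~I.~Neishtadt, Persistence of stability loss for dynamical bifurcations I, \emph{Differential Equations} 23 (1987).

\bibitem{NS} T.~Nowicki and D.~Sands, Non-uniform hyperbolicity and universal bounds for $S$-unimodal maps, \emph{Invent. Math.} 132 (1998).

\bibitem{Sh} W.~Shen, On stochastic stability of non-uniformly expanding interval maps, \emph{Proc. Lond. Math. Soc.} 107 (2013).

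\bibitem{St} M.~Stenlund, An almost sure ergodic theorem for quasistatic dynamical systems, arXiv:1507.02937.

\bibitem{Th} H.~Thunberg, Unfolding of chaotic unimodal maps and the parameter dependence of natural measures, \emph{Nonlinearity} 14 (2001).

\bibitem{Ts} M.~Tsujii, Positive Lyapunov exponents in families of one dimensional dynamical systems, \emph{Invent. Math.} 111 (1993).

\bibitem{Yo} L.-S.~Young, Recurrence times and rates of mixing, \emph{Israel J. Math.} 110 (1999).

\end{thebibliography}

\end{document}
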